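\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ucov}{\tilde{\psi}}
\newcommand{\MUC}{\textbf{Max Unique Coverage}}
\newcommand{\MC}{\textbf{Max Coverage}}

\title{Maximum Unique Coverage on Streams: Short Proofs of the\\
FPT Approximation Scheme and the Space Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Max Unique Coverage asks for at most $k$ of $m$ given sets such that as many
elements as possible lie in exactly one chosen set. Cervenjak, Gan, Umboh and
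Wirth (2024) proved that if no element lies in more than $r$ sets, then the
$\lceil kr(\phi+1)/\eps\rceil$ largest sets contain a
$(1-\eps)$-approximate solution, where $\phi$ is a logarithmic bound on the
ratio of coverage to unique coverage. This gives a fixed-parameter tractable
approximation scheme that runs on a stream in $\tilde O(k^2r/\eps^3)$ space.
They also proved that, for unrestricted $r$, a
$(1.5+o(1))/(\ln k-1)$-approximation needs $\Omega(m/k^2)$ space.

We give short proofs of both results at full strength. The kernel follows from
a single exchange inequality. The bounds on $\phi$ follow from one counting
argument and one Riemann sum, and the same Riemann sum analyzes the hard
instance. The simpler proofs also give better constants: the bounds on $\phi$
in terms of frequency and set size are asymptotically halved, and the threshold
in the lower bound drops to $(1+o(1))/\ln k$.
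\end{abstract}

\section{Introduction}

An instance of \MUC{} is a family of $m$ subsets of an $n$-element universe,
together with a budget $k$. A solution picks at most $k$ of the sets and earns
one unit for each element that lies in exactly one of them. In contrast to
\MC{}, where every covered element counts, adding a set can make a solution
worse.

Demaine et al.~\cite{DFHS} gave a logarithmic approximation for a budgeted
version of the problem, and Guruswami and Lee~\cite{GL} proved a nearly
matching hardness result. Without a budget, the problem is also known in radio
broadcasting as spokesman election, where logarithmic guarantees were obtained
by Chlamtac and Weinstein~\cite{CW} and by Attali et al.~\cite{APPS}.

\paragraph{Streaming.}
McGregor, Tench and Vu~\cite{MTV} first studied the case in which the sets
arrive one at a time and memory is limited. They showed that a bound $r$ on the
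number of sets containing any one element makes near-optimal solutions possible
in small space. Their algorithms keep a small subfamily, the \emph{kernel}, and
search it exhaustively. Offline, such a kernel gives a fixed-parameter
tractable approximation scheme (FPT-AS). Cervenjak, Gan, Umboh and
Wirth~\cite{CGUW} then obtained a much smaller kernel and a much stronger space
lower bound. We reprove these two results; we know of no earlier proofs of them
other than those in~\cite{CGUW}.

\subsection{Our Contributions}

Write $H_z=\sum_{t=1}^z 1/t$, and let $d$ be the largest set size.
Table~\ref{tab:compare} compares our bounds with the original ones.

\paragraph{Main Result 1: FPT Approximation Scheme.}
Theorem~\ref{thm:main} recovers the main algorithmic theorem of~\cite{CGUW},
with the same kernel, running time and space bound. These depend on an upper
bound $\phi$ on the \emph{unique coverage ratio}, which compares the coverage
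of a collection with the best unique coverage of a subcollection. We show that
one may take $\phi=\min(H_k,\,H_r+e,\,H_d)$. As in~\cite{CGUW}, each of these
bounds is achieved by a deterministic polynomial-time algorithm.

\paragraph{Main Result 2: Streaming Lower Bound.}
Theorem~\ref{thm:lb} implies the lower bound of~\cite{CGUW} for every $k$ and
$m$ in its range, on a universe of the same size. It also lowers the leading
constant of the approximation threshold from $1.5$ to $1$.

\begin{table}[ht]
\centering
\caption{Original bounds and the bounds proved here.}
\label{tab:compare}
\medskip
\begin{tabular}{lcc}
\toprule
\textbf{Quantity} & \textbf{Cervenjak et al.~\cite{CGUW}} & \textbf{This paper}\\
\midrule
Kernel size & $\lceil kr(\phi+1)/\eps\rceil$ & same\\
Streaming space & $\tilde O(\phi k^2r/\eps^3)$ & same\\
$\phi$ in terms of $k$ & $H_k$ & same\\
$\phi$ in terms of $r$ & $2\ln r+o(\log r)$ & $H_r+e$\\
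$\phi$ in terms of $d$ & $2\ln d+o(\log d)$ & $H_d$\\
Factor needing $\Omega(m/k^2)$ space & $(1.5+o(1))/\ln k$ & $(1+o(1))/\ln k$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical Overview}

\paragraph{FPT Approximation Scheme.}
Following~\cite{Man,MTV}, the proof in~\cite{CGUW} replaces all optimal sets
outside the kernel by one random batch of kernel sets. It must then estimate
collisions within the batch as well as collisions with the remaining optimal
sets. We replace the sets one at a time, as Skowron and Faliszewski~\cite{SF}
did for \MC{}. This works for unique coverage because \emph{every} intermediate
solution covers at most $\phi\cdot\OPT$ elements, where $\OPT$ is the optimal
value. Only one overlap has to be estimated, and no randomness is needed.

On a stream, we combine universe subsampling~\cite{MV,MTV} with the standard
sketch that keeps the smallest hash values of a set~\cite{BJKST}. The sampling
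rate can then be chosen after the stream ends, which removes the parallel runs
for guesses of $\OPT$.

\paragraph{Unique Coverage Algorithms.}
The three bounds on $\phi$ in~\cite{CGUW} come from three nested algorithms,
two of which have error parameters to tune. We keep the deletion rule of the
innermost one, \textsc{UniqueGreedy}, and observe that it gives both $H_k$ and
$H_d$. The harmonic count is the one familiar from uniform
pricing~\cite{GHKKKM}. For the frequency bound we sample sets independently at
several rates, a well-known idea~\cite{BGI,DFHS,APPS}. Giving rate $t/r$ the
weight $1/t$ turns the analysis into a Riemann sum.

\paragraph{Streaming Lower Bound.}
The reduction from Set Disjointness follows~\cite{MV,MTV,CGUW}, and the design
of the hard instance, with its harmonic levels and sunflowers, is due
to~\cite{CGUW}. There, every part of the instance has a prescribed size. This
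makes the elements dependent, and leads to a concentration argument for each
level followed by a sum of rounding and deviation terms. We generate the
elements independently. The Riemann sum and one application of Hoeffding's
inequality then suffice.

\subsection{Paper Structure}

Section~\ref{sec:prelim} fixes notation and tools. Section~\ref{sec:fpt} gives
the kernel and the FPT-AS, and Section~\ref{sec:ratio} bounds $\phi$. The lower
bound is proved in Section~\ref{sec:lb} and the subsampling lemma in
Section~\ref{sec:sub}. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Let $[z]=\{1,\dots,z\}$. For a collection $\cC$ of sets, $\psi(\cC)$ is its
union, $\ucov(\cC)$ is the set of elements in exactly one member, and
$u(\cC)=|\ucov(\cC)|$ is its \emph{unique coverage}. The \emph{frequency} of an
element is the number of members containing it. The \emph{unique coverage
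ratio} of $\cC$ is $|\psi(\cC)|/\max_{\cB\subseteq\cC}u(\cB)$.

\paragraph{Formal Problem Definition.}
The input is a collection $\cV$ of at most $m$ subsets of $[n]$, with all
frequencies at most $r$ and largest set size $d$, and an integer $k\in[m]$; we
assume $m,n\ge2$. Each set carries an ID of $O(\log m)$ bits, and sets with
different IDs count as different members. A subcollection is \emph{feasible} if
it has at most $k$ members, and $\OPT$ is the maximum of $u$ over feasible
subcollections. A single set is feasible, so $\OPT\ge d$. An
$\alpha$-approximation outputs the IDs of a feasible $\cB$ with
$u(\cB)\ge\alpha\OPT$. In a stream, the sets arrive one after another, each as
its ID followed by its distinct elements. Space is measured in bits.

We call $\phi\ge1$ \emph{valid} for the instance if
\begin{equation}\label{eq:valid}
 |\psi(\cC)|\le\phi\cdot\OPT\qquad\text{for every feasible }\cC\subseteq\cV.
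\end{equation}
The hypothesis in~\cite{CGUW} is that all collections have unique coverage
ratio at most $\phi$. It implies~\eqref{eq:valid}, since subcollections of
feasible collections are feasible.

\paragraph{Probabilistic Tools.}
Let $X$ be a sum of $n$ random variables with values in $[0,1]$, and let $b>0$.
If the variables are independent, Hoeffding's inequality~\cite{Hoe} bounds each
of $\Pr[X\ge\E X+b]$ and $\Pr[X\le\E X-b]$ by $\exp(-2b^2/n)$. If they are
$q$-wise independent for an even $q\ge4$, then by Bellare and
Rompel~\cite{BR},
\begin{equation}\label{eq:BR}
 \Pr\bigl[|X-\E X|>b\bigr]\le 8\left(\frac{q\,\E X+q^2}{b^2}\right)^{q/2}.
\end{equation}

Let $g_\ell(p)=\ell p(1-p)^{\ell-1}$, with $0^0=1$. This is the probability
that exactly one of $\ell$ independent events of probability $p$ occurs.

\begin{lemma}[Riemann Sum]\label{lem:riemann}
For all integers $\ell,z\ge1$,
\[
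 1-\frac{\ell}{z}\;\le\;\sum_{t=1}^{z}\frac{g_\ell(t/z)}{t}\;\le\;1.
\]
\end{lemma}
\begin{proof}
The function $f(p)=\ell(1-p)^{\ell-1}$ is nonincreasing on $[0,1]$ and has
integral $1$. The sum equals the right Riemann sum $\frac1z\sum_{t=1}^z
f(t/z)$, so it is at most $1$. The left Riemann sum is at least $1$, and
exceeds the right one by $(f(0)-f(1))/z\le\ell/z$.
\end{proof}

\paragraph{Subsampling for the Data Stream Model.}
Given an integer $L$ and a hash function $h$ on $[n]$, the \emph{sketch} of a
set $S$ consists of its $\min(L,|S|)$ elements of smallest hash value, with
ties broken arbitrarily. It can be maintained in $O(L\log n)$ bits while $S$ is
read. We prove the following in Section~\ref{sec:sub}.

\begin{lemma}[Subsampling]\label{lem:sub}
Let $\eta\in(0,1)$ and let $c\ge1$ be a constant. There are
$L=O(\eta^{-2}k\log m)$ and a random $h$, stored in $O(k\log m\log n)$ bits,
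such that for each instance the following holds with probability at least
$1-m^{-c}$. For every feasible $\cB$, an estimate computed from $h$, $d$ and
the sketches of the members of $\cB$ is within $\eta\,\OPT$ of $u(\cB)$.
\end{lemma}

\section{Streaming FPT-AS}\label{sec:fpt}

\subsection{Kernelization Lemma}

A feasible solution covers too few elements to overlap heavily with every set
in the kernel. So a member outside the kernel can always be exchanged cheaply
for one inside.

\begin{lemma}[Kernelization Lemma]\label{lem:kernel}
Let $\phi$ be valid and $\eps\in(0,1)$. Let $\cA$ consist of the
$N=\lceil kr(\phi+1)/\eps\rceil$ largest sets of $\cV$, with ties broken
arbitrarily, or of all of $\cV$ if $|\cV|\le N$. Then some feasible
$\cB\subseteq\cA$ has $u(\cB)\ge(1-\eps)\OPT$.
\end{lemma}
\begin{proof}
Suppose a feasible $\cB$ has a member $T\notin\cA$, so that $|\cA|=N$. Put
$\cQ=\cB\setminus\{T\}$; then $u(\cQ)\ge u(\cB)-|T|$. Adding a set $S$ to $\cQ$
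gains the elements of $S\setminus\psi(\cQ)$ and loses at most those of
$S\cap\ucov(\cQ)$. (This is true also if $S\in\cQ$.) Every $S\in\cA$ has
$|S|\ge|T|$, so
\[
 u(\cQ\cup\{S\})\;\ge\;u(\cB)-\bigl(|S\cap\psi(\cQ)|+|S\cap\ucov(\cQ)|\bigr).
\]
Each element lies in at most $r$ sets. Hence the bracketed term, summed over
$S\in\cA$, is at most $r(|\psi(\cQ)|+u(\cQ))\le r(\phi+1)\OPT$. For some
$S\in\cA$ it is therefore at most $\eps\OPT/k$. The collection $\cQ\cup\{S\}$
is feasible and has one fewer member outside $\cA$. Starting from an optimal
solution, at most $k$ such exchanges prove the lemma.
\end{proof}

\subsection{Applications of the Kernelization Lemma}

\begin{theorem}\label{thm:main}
Given $k$, $r$, a valid $\phi$ and $\eps\in(0,1)$, a $(1-\eps)$-approximation
for \MUC{} can be found
\begin{enumerate}
\item deterministically, in time
 $(er(\phi+1)/\eps)^k\operatorname{poly}(m,n,1/\eps)$; and
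\item in one pass over a stream, with probability $1-1/\operatorname{poly}(m)$,
 using $O(\phi k^2r\eps^{-3}\log m\log n)$ space.
\end{enumerate}
Each of $H_k$, $H_r+e$ and $H_d$ satisfies~\eqref{eq:valid} in the role of
$\phi$.
\end{theorem}
\begin{proof}
\emph{FPT-AS.} Try all feasible subcollections of the kernel $\cA$ of
Lemma~\ref{lem:kernel}. With $y=kr(\phi+1)/\eps\ge k$, their number is at most
\[
 \sum_{\ell=0}^k\binom N\ell\le\Bigl(\frac{eN}{k}\Bigr)^k
 \le\Bigl(\frac{ey}{k}\Bigr)^k\Bigl(1+\frac1y\Bigr)^k
 \le e\Bigl(\frac{er(\phi+1)}{\eps}\Bigr)^k.
\]

\emph{Streaming algorithm.} As each set arrives, count its elements and form
its sketch, using Lemma~\ref{lem:sub} with $\eta=\eps/4$. Keep the IDs, sizes
and sketches of the $\lceil 2kr(\phi+1)/\eps\rceil$ largest sets seen so far.
Each takes $O(\eps^{-2}k\log m\log n)$ bits, which gives the space bound. At
the end $d$ is known. Go through the feasible collections of stored sets, and
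output one with the largest estimate. By Lemma~\ref{lem:kernel} with $\eps/2$,
and by Lemma~\ref{lem:sub}, its unique coverage is at least
$(1-\eps/2-2\eta)\OPT=(1-\eps)\OPT$ with probability at least $1-m^{-c}$.

The last assertion follows by applying Theorems~\ref{thm:peel}
and~\ref{thm:freq} below to each feasible $\cC$.
\end{proof}

\section{Algorithms for Bounding the Unique Coverage Ratio}\label{sec:ratio}

\subsection{Greedy Deletion}

\begin{theorem}\label{thm:peel}
Given a collection $\cC$ of $\ell\ge1$ sets, each of size at most $d$, one can
find in deterministic polynomial time a subcollection $\cB$ with
$|\psi(\cC)|\le\min(H_\ell,H_d)\,u(\cB)$.
\end{theorem}
\begin{proof}
Repeatedly delete a set that contains the fewest uniquely covered elements of
the current collection, until none is left. Let $\cB$ be the collection of
largest unique coverage encountered, including $\cC$ itself. When $t$ sets
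remain, let $w_t$ be the number of uniquely covered elements in the set to be
deleted. The deletion uncovers exactly these elements, so
$|\psi(\cC)|=\sum_t w_t$. By the choice of the set, $t\,w_t\le u(\cB)$.

Thus $|\psi(\cC)|$ is the number of pairs $(t,i)\in[\ell]\times[d]$ with
$i\le w_t$, and every such pair has $ti\le u(\cB)$. Counting by $t$ gives at
most $\sum_{t\le\ell}u(\cB)/t$ pairs. Counting by $i$ gives at most
$\sum_{i\le d}u(\cB)/i$.
\end{proof}

\subsection{Independent Sampling}

\begin{theorem}\label{thm:freq}
Given a collection $\cC$ of maximum frequency $r\ge1$, one can find in
deterministic polynomial time a subcollection $\cB$ with
$|\psi(\cC)|\le(H_r+e)\,u(\cB)$.
\end{theorem}
\begin{proof}
For $t\in[r]$, let $\cB_t$ contain each member of $\cC$ independently with
probability $t/r$. An element of frequency $\ell\in[r]$ is uniquely covered by
$\cB_t$ with probability $g_\ell(t/r)$. Since $(1-1/r)^{r-1}\ge1/e$, we have
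$\ell/r\le e\,g_\ell(1/r)$. Lemma~\ref{lem:riemann} therefore gives
$1\le e\,g_\ell(1/r)+\sum_{t=1}^r g_\ell(t/r)/t$. Summing over the elements of
$\psi(\cC)$,
\[
 |\psi(\cC)|\;\le\;e\,\E u(\cB_1)+\sum_{t=1}^r\frac{\E u(\cB_t)}{t}
 \;\le\;(H_r+e)\max_{t\in[r]}\E u(\cB_t).
\]
To find $\cB$, take the best $t$ and use conditional expectations. If each set
$S$ is kept with probability $p_S$, the expected unique coverage is
$\sum_x\sum_{S\ni x}p_S\prod_{T\ni x,\,T\ne S}(1-p_T)$. This is computable in
polynomial time and affine in each $p_S$, so the $p_S$ can be rounded to $0$ or
$1$ in turn without decreasing it.
\end{proof}

\section{Space Lower Bound for a
\texorpdfstring{$(1+o(1))/\ln k$}{(1+o(1))/ln k}-Approximation}\label{sec:lb}

In this section frequencies are unrestricted.

\begin{theorem}\label{thm:lb}
Let $2\le k\le m$, $0<\delta\le1/4$ and $n\ge\delta^{-2}kH_k^2\ln m$, and put
\[
 \alpha=\frac{1+\delta}{H_k-1-\delta}.
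\]
A randomized streaming algorithm that makes a constant number of passes and
finds an $\alpha$-approximation for \MUC{} with probability at least $0.95$
must use $\Omega(m/k^2)$ space.
\end{theorem}

The lower bound of~\cite{CGUW} is stated for the factor
$(3/2+3/\sqrt{2k})/(H_k-1)$, with $k\ge e^{2.5}$ and
$n=k(k-1)\sum_{t=1}^k\lceil a/t\rceil$, where $a=k\log m+\log(k/0.05)$. This
$n$ is at least $k^2(k-1)H_k\ln m$, so our condition on $n$ holds whenever
$\delta^{-2}\le k(k-1)/H_k$. Since $k\ge13$ and $2.5<H_k\le k/2$, we may take
$\delta=1/4$, and then
\[
 \alpha=\frac{1.25}{H_k-1.25}\le\frac{1.5}{H_k-1}.
\]
Hence Theorem~\ref{thm:lb} implies that bound. For $k\ge16$ we may also take
$\delta=k^{-1/2}$, which gives $\alpha=(1+o(1))/\ln k$ on the same universe.

\subsection{High-Level Ideas of the Reduction}

In $k$-player Set Disjointness, player $j$ holds a set $D_j\subseteq[M]$. In a
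NO instance these sets are pairwise disjoint. In a YES instance they all
contain one index $i^*$ and are otherwise pairwise disjoint. A randomized
protocol that distinguishes the two cases with error at most $0.05$ must write
$\Omega(M/k)$ bits on a shared blackboard. This is due to
Gronemeier~\cite{Gro}, after Chakrabarti, Khot and Sun~\cite{CKS} proved it for
one-way protocols.

We associate with each index $i$ a \emph{group} of $k$ sets, one for each
player. A whole group will be a good solution, while any solution drawn from
distinct groups will be poor. A good solution therefore reveals that some index
is shared.

\subsection{Proof of Theorem~\ref{thm:lb}}

Put $\mu=n/H_k$.

\begin{lemma}\label{lem:groups}
There are groups $\{S^i_1,\dots,S^i_k\}$ of subsets of $[n]$, for $i\in[m]$,
such that
\begin{enumerate}
\item[(a)] any at most $k$ sets from distinct groups have unique coverage less
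 than $(1+\delta)\mu$;
\item[(b)] every group has unique coverage greater than $(H_k-1-\delta)\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Treat the elements $x\in[n]$ independently. Give $x$ the level $t\in[k]$ with
probability $1/(tH_k)$. Then, independently for each group, put $x$ in one
uniformly chosen set of the group with probability $(k-t)/(k-1)$, and in all
$k$ sets otherwise. Given the level $t$, a fixed set misses $x$ with
probability $\frac{k-t}{k-1}\cdot\frac{k-1}{k}=1-\frac tk$.

By Lemma~\ref{lem:riemann}, the expected unique coverage of $\ell\ge1$ sets
from distinct groups is
\[
 \mu\sum_{t=1}^k\frac{g_\ell(t/k)}{t}\le\mu.
\]
The expected unique coverage of a group is
\[
 \mu\sum_{t=1}^k\frac{k-t}{t(k-1)}\ge\mu\sum_{t=1}^k\frac{k-t}{tk}=(H_k-1)\mu.
\]
The unique coverage of a fixed collection is a sum of $n$ independent
indicators. By Hoeffding's inequality, each collection in (a) or (b) violates
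its bound with probability at most
$\exp(-2\delta^2n/H_k^2)\le m^{-2k}\le(mk)^{-k}$. There are fewer than $(mk)^k$
nonempty collections of at most $k$ of the $mk$ sets, so some outcome violates
no bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
The claim is trivial if $m<k^2$, so assume $m\ge k^2$ and put $M=m-k+1\ge m/2$.
The players fix groups as in Lemma~\ref{lem:groups} in advance. Given
$D_j\subseteq[M]$, player $j$ feeds the algorithm the set $S^i_j$, with ID
$(i,j)$, for each $i\in D_j$. The stream has at most $M+k-1=m$ sets. By passing
on the memory contents, the players simulate a constant number of passes of an
$s$-bit algorithm with $O(ks)$ bits of communication. They answer YES exactly
when the output contains two sets of the same group.

Suppose the algorithm succeeds. In a NO instance the stream has at most one set
of each group, so the answer is NO. In a YES instance it contains all of group
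$i^*$. By (b), the output then has unique coverage greater than
$\alpha(H_k-1-\delta)\mu=(1+\delta)\mu$, so by (a) the answer is YES. Hence
$ks=\Omega(M/k)$, that is, $s=\Omega(m/k^2)$.
\end{proof}

The bound also holds for algorithms that only output a number in
$[\alpha\OPT,\OPT]$: the players compare that number with $(1+\delta)\mu$.

\section{Subsampling for the Data Stream}\label{sec:sub}

Because $\OPT\ge d$, a sampling rate chosen from $d$ is high enough to estimate
every solution. It is also low enough that the sample of each set fits in its
sketch.

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
Let $q\ge4$ be the least even integer with $2^q\ge8m^{k+c}$, and put
$\lambda=8q/\eta^2$ and $L=\lceil2\lambda+2\rceil$. Let $P$ be the least power
of two with $P\ge n$, and identify $[P]$ with the field of $P$ elements. Let
$h$ be a uniformly random polynomial of degree less than $q$ over this field.
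It takes $O(q\log n)$ bits, and its values are uniform and $q$-wise
independent.

If $d\le\lambda$, each sketch is the whole set and we compute $u(\cB)$ exactly.
Otherwise put
\[
 p=\lceil\lambda P/d\rceil/P,\qquad R=\{x\in[n]:h(x)\le pP\}.
\]
Each element lies in $R$ with probability $p$, and
$\lambda\le pd\le\lambda+1$. Fix a nonempty feasible $\cB$. Let
$X=|\ucov(\cB)\cap R|$ and $v=\max(u(\cB),d)\le\OPT$. Both $\E X=p\,u(\cB)$ and
$q$ are at most $pv$, and $pv\ge\lambda$. So~\eqref{eq:BR} gives
\[
 \Pr\bigl[|X-p\,u(\cB)|>\eta pv\bigr]
 \le8\Bigl(\frac{2q}{\eta^2pv}\Bigr)^{q/2}\le8\cdot2^{-q}\le m^{-k-c}.
\]
There are at most $m^k$ choices of $\cB$, so with probability at least
$1-m^{-c}$ none of these deviations occurs. In that case, taking $\cB=\{S\}$
shows that $|S\cap R|\le2pd\le L$ for every $S\in\cV$. The elements of $R$ have
smaller hash values than all other elements, so the sketch of $S$ contains
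$S\cap R$. We can therefore compute $X$ from the sketches for every feasible
$\cB$, and the estimate $X/p$ is within $\eta v\le\eta\,\OPT$ of $u(\cB)$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Both main results of Cervenjak et al.\ follow from an exchange step, a count of
pairs and a Riemann sum. The outside results we used are two general tail
bounds and the communication complexity of Set Disjointness. In the kernel,
$\phi$ enters only where~\eqref{eq:valid} bounds the coverage of an
intermediate solution. We do not settle the question, raised in~\cite{CGUW}, of
whether a kernel can avoid this factor.

\end{document}
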